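\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\bRm}{\overline{\mathrm{Rm}}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rk}[prop]{Remark}

\title[A sharp convergence theorem for mean curvature flow]{A sharp convergence theorem for mean curvature flow in hyperk\"ahler manifolds}
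\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{mean curvature flow, hyperk\"ahler manifolds, twistor energy, holomorphic curves}

\begin{document}
\maketitle

Kunikawa and Takahashi \cite{KT20} proved that a closed surface in a hyperk\"ahler 4-manifold flows by mean curvature to a holomorphic curve if its twistor energy is small in terms of its area, second fundamental form and first eigenvalue. We remove the eigenvalue bound, and we replace the curvature bound by the condition that geodesic balls of one small radius $r$ have area at most $(2-\delta)\pi r^2$. The flow then converges as soon as the twistor energy is at most $\e r^4/|\log r|$. Examples in a flat torus show that the constant $2$ is optimal, and so is the rate, including its logarithm. In particular, with only the area and the first eigenvalue under control, surfaces of arbitrarily small twistor energy can become singular in finite time.

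\section{Introduction}

Let $(M,\bar g,J_1,J_2,J_3)$ be a complete hyperk\"ahler 4-manifold with K\"ahler forms $\omega_1,\omega_2,\omega_3$. We assume bounded geometry: the injectivity radius is bounded below, and the curvature and each of its derivatives are bounded. By a \emph{surface} we mean a smooth immersion $F\colon L\to M$ of a closed connected oriented 2-manifold, with the induced metric $g$ and area form $d\mu$. The \emph{complex phase} $\Psi\colon L\to\S^2\subset\R^3$ of Leung--Wan \cite{LW07} and the \emph{twistor energy} of Kunikawa--Takahashi \cite{KT20} are given by
\[
F^*\omega_j=\Psi_j\,d\mu\quad(j=1,2,3),\qquad \cT(L)=\int_L|\na\Psi|^2d\mu .
\]
The energy vanishes exactly when $L$ is complex Lagrangian, that is, holomorphic for one of the complex structures $\sum c_jJ_j$ with $c\in\S^2$.

The main theorem of \cite{KT20} states that the mean curvature flow (MCF) $\p_tF=H$ converges to such a curve if
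\[
\Vol(L)\leq V,\qquad |A|\leq\Lambda,\qquad \lambda_1(L)\geq\delta_0,\qquad \cT(L)\leq\e_0(M,V,\Lambda,\delta_0).
\]
Here $A$ is the second fundamental form and $\lambda_1$ is the first positive eigenvalue of the Laplacian. That theorem is formulated for hyper-Lagrangian submanifolds of hyperk\"ahler $4n$-manifolds. For $n>1$ these are already complex Lagrangian, by Qiu--Sun \cite{QS19}, so nothing is lost by treating only surfaces. In this paper we ask which of the three auxiliary bounds are needed, and how small the energy has to be.

\subsection{Main result}
Write $B_s(p)$ for the geodesic ball of the \emph{induced} metric, and $|U|$ for the area of $U\subset L$.

\begin{thm}[Convergence of the MCF]\label{main}
For any $V>0$ and $\delta\in(0,1)$ there are $\e>0$ and $r_0\in(0,1/2]$, depending only on $M$, $V$ and $\delta$, with the following property. Let $L$ be a surface with $\Vol(L)\leq V$, and suppose that for some $r\in(0,r_0]$
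\begin{gather}
|B_r(p)|\leq(2-\delta)\pi r^2\quad\text{for all }p\in L,\label{ratio}\\
\cT(L)\leq\e\,\frac{r^4}{|\log r|}.\label{small}
\end{gather}
Then the MCF of $L$ is smooth for all time, and it converges exponentially in every $C^k$ to a complex Lagrangian immersion.
\end{thm}

Condition \eqref{ratio} concerns a single scale and puts no bound on $|A|$. On the other hand, if $|A|\leq\Lambda$ with $\Lambda\geq2$, then the Gauss equation and Bishop's comparison theorem give \eqref{ratio} with $r=c(M,\delta)/\Lambda$. So Theorem \ref{main} contains the theorem of \cite{KT20}, in the following stronger form.

\begin{cor}\label{curv}
There is $c=c(M,V)>0$ such that the conclusion of Theorem \ref{main} holds whenever $\Lambda\geq2$ and
\[
\Vol(L)\leq V,\qquad|A|\leq\Lambda,\qquad\cT(L)\leq\frac{c}{\Lambda^4\log\Lambda}.
\]
\end{cor}

One might hope to dispense with \eqref{ratio} altogether, or at least to relax \eqref{small}. Neither is possible.

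\begin{thm}[Sharpness]\label{sharp}
Let $E=\C/(\Z+i\Z)$, and let $M=E\times E$ be the flat torus. There are constants $c,C>0$ for which the following hold.
\begin{enumerate}
\item For every large $\Lambda$ there is an embedded surface of genus two with
\[
\Vol(L)\leq3,\qquad|A|\leq\Lambda,\qquad\cT(L)\leq\frac{C}{\Lambda^4\log\Lambda},
\]
along whose MCF $|A|$ is unbounded. In particular the flow does not converge smoothly.
\item There are immersed surfaces of genus two with arbitrarily small twistor energy and with
\[
\Vol(L)\leq3,\qquad\lambda_1(L)\geq c,\qquad|B_s(p)|<2\pi s^2\quad(p\in L,\ 0<s\leq c),
\]
whose MCF becomes singular in finite time.
\end{enumerate}
\end{thm}

The area bound cannot be omitted from Theorem \ref{main} either. The product of a round circle of radius $R$, immersed in $E$, with a closed geodesic of length one has $|A|=1/R$ and $\cT=2\pi/R$, and it collapses at time $R^2/2$. It can be omitted if the other two bounds of \cite{KT20} are kept (Remark \ref{novol}).

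The proof of Theorem \ref{main} ends with a continuity argument of the kind used by Li \cite{Li12} and in \cite{KT20}. Three estimates come before it. First, a ball of area ratio less than $2$ has no room for two sheets. This yields a local Poincar\'e inequality, and from it the bound $\lambda_1\geq c/|\log r|$. Second, $L$ is close to a plane at all scales well below $r$, so the flow exists for a time comparable to $r^2$. Third, an almost harmonic function can keep only a logarithmically small part of its energy in a small ball. Applied to $\Psi$, this gains the logarithm needed to reach the optimal rate.

\subsection{Examples and relation to other results}
\subsubsection{Symplectic mean curvature flow}
Convergence results for symplectic surfaces with small initial data are due to Han--Li \cite{HL05} in positive K\"ahler--Einstein surfaces and to Han--Sun \cite{HS12} in flat ones. Theorem \ref{main} does not assume that $L$ is symplectic. The surfaces in Theorem \ref{sharp} have K\"ahler angle tending to zero uniformly, so adding this assumption would not improve the constant $2$ or the rate.

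\subsubsection{Lagrangian mean curvature flow}
The convergence theorem of Li \cite{Li12} and its quantitative extension by Collins--Jacob--Lin \cite{CJL24} both require a bound on $|A|$. Finite time singularities were constructed by Neves \cite{Nev07,Nev13}. The closest predecessor of Theorem \ref{sharp}(2) is due to Sz\'ekelyhidi \cite{Sze26}. He obtained finite time neck pinches in a compact Calabi--Yau surface from initial data whose Lagrangian angle has arbitrarily small oscillation. Our examples are also Lagrangian with almost constant angle. They come from a different and short argument, which controls $\cT$, $\lambda_1$ and the area ratios but does not identify the singularity. The use of discrete periods of the Liouville form goes back to \cite{Nev07}. The surfaces in Theorem \ref{sharp}(1) are connected sums of calibrated pieces of equal phase. For infinite time singularities arising from such sums, see \cite{STW24,LT26}.

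\subsubsection{Holomorphic curves in K3 surfaces and tori}
In some homology classes \eqref{ratio} is automatic, and no hypothesis of curvature type remains.

\begin{cor}\label{class}
Let $M$ be compact, and let $\Gamma\subset M$ be a $J_3$-holomorphic curve such that every effective $J_3$-holomorphic cycle homologous to $\Gamma$ is a smooth curve of multiplicity one. Then there is $\e>0$ such that the conclusion of Theorem \ref{main} holds for every surface homologous to $\Gamma$ with $\cT(L)\leq\e\min\{1,\lambda_1(L)\}$.
\end{cor}

This applies to every smooth rational curve in a K3 surface, and to every smooth curve of genus two in its Jacobian. For \emph{strongly stable} minimal submanifolds, Tsai--Wang \cite{TW17} proved stability under $C^1$-small perturbations. Lotay--Schulze \cite{LS18} extended this to Brakke flows of nearby homologous currents with less than twice the mass. Corollary \ref{class} needs no strong stability, and its flows are smooth throughout. We do not know whether, when \eqref{ratio} fails, a weak flow still converges to a holomorphic cycle under bounds on $\Vol$ and $\lambda_1$ and small twistor energy.

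\subsection{Organization of the paper}
Section 2 contains the estimates for a fixed surface. In Section 3 we derive the estimates along the flow and prove Theorem \ref{main} and Corollary \ref{class}. Theorem \ref{sharp} is proved in Section 4.

\section{Hyper-Lagrangian surfaces}

Integrals are taken with respect to $d\mu$, and $\|\cdot\|$ is the norm of $L^2(L)$. The letters $c,C$ denote positive constants which may depend on $M$, and on $V$ and $\delta$ when these occur in the hypotheses. They never depend on $r$.

\subsection{The complex phase}
We use the following known facts. The identity for $|H|^2$ is in \cite[Section 4]{QS19}. For the rest, see \cite{LW07} and \cite[Sections 2 and 3]{KT20}.

\begin{prop}\label{known}
Every surface satisfies $|\na\Psi|\leq C|A|$ and, for a suitable orientation of $\S^2$,
\[
|H|^2=|\na\Psi|^2+2\det d\Psi\leq2|\na\Psi|^2 .
\]
Along the MCF,
\[
(\p_t-\Delta)\Psi=|\na\Psi|^2\Psi,\qquad(\p_t-\Delta)|\na\Psi|^2\leq C(|A|^2+|\bRm|)|\na\Psi|^2 .
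\]
\end{prop}

The vector $v=\int_L\Psi\in\R^3$ depends only on the homology class of $L$. Put
\[
\cD(L)=\Vol(L)-|v|\geq0 .
\]
This is the excess of the area over its calibrated lower bound. Its Euclidean counterpart is the calibration energy of Miura--Rupp \cite{MR26}.

\begin{lem}\label{defect}
We have $\cD\leq\cT/\lambda_1$. If $\cT<8\pi$, then $\deg\Psi=0$. If $\deg\Psi=0$, then $\frac{d}{dt}\cD=-\|H\|^2=-\cT$ along the MCF.
\end{lem}

\begin{proof}
With $\bar\Psi=v/\Vol(L)$ we have
\[
\cT/\lambda_1\geq\|\Psi-\bar\Psi\|^2=\Vol(L)-|v|^2/\Vol(L)\geq\cD .
\]
The other claims follow from $8\pi|\deg\Psi|\leq\cT$ and $\|H\|^2=\cT+8\pi\deg\Psi$, since $v$ and the degree are constant along the flow.
\end{proof}

\subsection{A monotonicity formula}
Fix $C_0>0$ and $s_0\in(0,1/2]$, smaller than the injectivity radius of $M$, such that $C_0s_0^2\leq1/10$ and such that the distance $\rho$ from any point of $M$ satisfies $\bar\na^2(\rho^2/2)\geq(1-C_0\rho^2)\bar g$ where $\rho\leq s_0$. The next lemma is Simon's monotonicity formula \cite{Sim93} with a weight as in Michael--Simon \cite{MS73}. We state it so that it covers both intrinsic and extrinsic balls.

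\begin{lem}\label{mono}
Let $x\in M$ and $\rho=\dist_M(x,F(\cdot))$. Let $d$ be a locally Lipschitz function on an open set $U\subset L$ with $d\geq\rho$ and $|\na d|\leq1$. Suppose that $0<\sigma\leq s\leq s_0$ and that $\{d\leq s\}$ is compact. Then for every Lipschitz $h\geq0$ and every $\eta\in(0,1)$,
\begin{multline*}
\frac{1-\eta}{\sigma^2}\int_{\{d<\sigma\}}h+\frac12\int_{\{\sigma\leq d<s\}}h\,\frac{d^2-\rho^2}{d^4}\\
\leq\int_{\{d<s\}}\Big[\Big(\frac1{s^2}+C_0\Big)h+\frac{h|H|^2}{\eta}+\frac{|\na h|}{\max\{d,\sigma\}}\Big].
\end{multline*}
\end{lem}

\begin{proof}
Let $X=\bar\na(\rho^2/2)$ and $\phi=(\max\{d,\sigma\}^{-2}-s^{-2})_+$. The first variation formula for $h\phi X$ reads
\[
\int hQ=-\int\phi\langle\na h,X\rangle,\qquad Q:=\Div_L(\phi X)+\phi\langle H,X\rangle .
\]
We have $\Div_LX\geq2-2C_0\rho^2$, $\phi\rho^2\leq1$ and $\phi|X|\leq1/\max\{d,\sigma\}$. On $\{d<\sigma\}$,
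\[
Q+2s^{-2}+2C_0\geq\frac2{\sigma^2}-\frac{|H|}\sigma\geq\frac{2(1-\eta)}{\sigma^2}-\frac{|H|^2}{8\eta}.
\]
On $\{\sigma\leq d<s\}$, the inequality $2(1-y)\geq1-y^2$ gives
\begin{align*}
Q+2s^{-2}+2C_0&\geq\frac2{d^2}\Big(1-\frac{|X^\top|}d\Big)-\frac{|H||X^\perp|}{d^2}\\
&\geq\frac{d^2-\rho^2+|X^\perp|^2}{d^4}-\frac{|H||X^\perp|}{d^2}\geq\frac{d^2-\rho^2}{d^4}-\frac{|H|^2}4 .
\end{align*}
Now multiply by $h/2$ and integrate.
\end{proof}

Applying the lemma \emph{at $p$} will mean taking $x=F(p)$, $U=L$ and $d=d_L(p,\cdot)$. Put $\theta(p,s)=|B_s(p)|/\pi s^2$ and $\theta(p,0)=1$. If $\|H\|\leq\eta<1$, the choice $h=1$ gives
\begin{equation}\label{theta}
(1-\eta)\theta(p,\sigma)\leq(1+C_0s^2)\theta(p,s)+\eta\qquad(0\leq\sigma\leq s\leq s_0).
\end{equation}
In particular, if $\|H\|\leq1/10$ and $\Vol(L)\leq V$, then
\begin{equation}\label{growth}
\theta(p,s)\geq\tfrac12\quad(s\leq s_0),\qquad\theta(p,s)\leq C\quad(s>0).
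\end{equation}
The lower bound does not use $V$.

Given $\delta$, fix $\gamma,\eta_1\in(0,1/10]$ and $r_1\in(0,s_0]$ so small that
\begin{gather}
(1+C_0r_1^2)(2-\delta)+\eta_1\leq(1-\eta_1)(2-\delta/2),\notag\\
2\pi(1-\eta_1)-\eta_1-\big((1-2\gamma)^{-2}+C_0r_1^2\big)(2-\delta/2)\pi\geq\delta.\label{choice}
\end{gather}

\begin{dfn}
A surface is $(\delta,r)$-admissible if $r\leq r_1$, $\|H\|\leq\eta_1$, and \eqref{ratio} holds.
\end{dfn}

By \eqref{theta}, such a surface satisfies
\begin{equation}\label{two}
\tfrac12\leq\theta(p,s)\leq2-\tfrac\delta2\qquad(p\in L,\ s\leq r).
\end{equation}

\subsection{The first eigenvalue}

\begin{lem}[Local Poincar\'e inequality]\label{poin}
Let $L$ be $(\delta,r)$-admissible and $0<\sigma\leq\gamma r$. For a Lipschitz function $f$, let $m(p)$ be its mean over $B_\sigma(p)$. Then
\[
\sup_p\int_{B_\sigma(p)}|f-m(p)|^2\leq C\sigma^2\|\na f\|^2,\qquad\|f-m\|^2\leq C\sigma^2\|\na f\|^2 .
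\]
\end{lem}

\begin{proof}
Put $s=\sigma/\gamma$ and $I(p)=\int_{B_s(p)}|\na f|/d_L(p,\cdot)$. By \eqref{two} we have $\int_{B_s(p)}d_L(p,\cdot)^{-1}\leq Cs$, so Schur's test gives $\|I\|\leq Cs\|\na f\|$.

Suppose that $d_L(p,q)\leq2\sigma$ and $f(p)\neq f(q)$. Let $h$ be the truncation of $(f-f(q))/(f(p)-f(q))$ to $[0,1]$. Apply Lemma \ref{mono} to $h$ at $p$ and to $1-h$ at $q$, with $\eta=\eta_1$, outer radius $(1-2\gamma)s$, and inner radius tending to zero. Both outer balls lie in $B_s(p)$, so the sum of the two inequalities gives
\[
2\pi(1-\eta_1)\leq\big((1-2\gamma)^{-2}s^{-2}+C_0\big)|B_s(p)|+\eta_1+\frac{I(p)+I(q)}{|f(p)-f(q)|}.
\]
By \eqref{choice} and \eqref{two} we conclude that
\[
|f(p)-f(q)|\leq\delta^{-1}\big(I(p)+I(q)\big)\qquad\text{whenever }d_L(p,q)\leq2\sigma .
\]
Square this and integrate, first over the pairs in one ball of radius $\sigma$, and then over all pairs at distance less than $\sigma$. Since these balls have area comparable to $\sigma^2$, Jensen's inequality bounds both quantities in the statement by $C\|I\|^2$.
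\end{proof}

\begin{lem}[Oscillation estimate]\label{osc}
Suppose that $\Vol(L)\leq V$, $\|H\|\leq1/10$ and $0<\sigma\leq s_0$. Let $f$ be Lipschitz, let $m$ be continuous, and let $\beta>0$. If the mean of $|f-m(p)|$ over $B_\sigma(p)$ is at most $\beta$ for every $p$, then
\[
\osc_Lm\leq C\big(\beta+|\log\sigma|^{1/2}\|\na f\|\big).
\]
\end{lem}

\begin{proof}
Let $K=2\beta+C_1|\log\sigma|^{1/2}\|\na f\|$ and $h=(1-|f-m(p)|/K)_+$. By \eqref{growth},
\[
\int_{B_\sigma(p)}h\geq\frac{\pi\sigma^2}4,\qquad\int_{B_{s_0}(p)}\max\{d_L(p,\cdot),\sigma\}^{-2}\leq C|\log\sigma| .
\]
Lemma \ref{mono} at $p$, with $\eta=1/2$ and $s=s_0$, therefore gives
\[
\frac\pi8\leq C\int_Lh+\frac1{50}+\frac CK|\log\sigma|^{1/2}\|\na f\| .
\]
Fix $C_1$ so that the last term is at most $1/10$. Then the set $\{|f-m(p)|<K\}$ has area at least $c$, for every $p$. As $L$ is connected, $m(L)$ is an interval. Values of $m$ which are $2K$ apart give disjoint sets, so this interval has length at most $2KV/c$.
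\end{proof}

\begin{prop}[Eigenvalue estimate]\label{eigen}
If $L$ is $(\delta,r)$-admissible and $\Vol(L)\leq V$, then $\lambda_1(L)\geq c/|\log r|$.
\end{prop}

\begin{proof}
Let $\|\na f\|=1$, and define $m$ as in Lemma \ref{poin} with $\sigma=\gamma r$. The function $m$ is continuous because distance spheres have zero area. By the first inequality of Lemma \ref{poin}, Lemma \ref{osc} applies with $\beta=C$. Together with the second inequality, this gives
\[
\|f-m(p)\|^2\leq2\|f-m\|^2+2V(\osc m)^2\leq C|\log r|
\]
for any fixed $p$.
\end{proof}

\subsection{Flatness at small scales}
We use two classical results. By King \cite{Kin71}, a locally integral 2-cycle calibrated by a K\"ahler form is an effective holomorphic cycle. By Stoll \cite{Sto64}, such a cycle in $\C^2$ with quadratic area growth is algebraic, and its area ratio at infinity is its degree.

\begin{lem}\label{flat}
Let $F_k\colon L_k\to M$ be $(\delta,r_k)$-admissible with $\cT(L_k)\to0$. Let $p_k\in L_k$, and let $\ell_k>0$ satisfy $\ell_k/r_k\to0$. Replace $\bar g$ by $\ell_k^{-2}\bar g$ and use normal coordinates at $F_k(p_k)$, chosen so that the hyperk\"ahler structures converge to the standard one on $\R^4$. Then, along a subsequence, there is a 2-plane $\Pi$ with the following property. If $q_k$ is joined to $p_k$ by a path whose image under $F_k$ stays in a fixed bounded set, then $\dist(F_k(q_k),\Pi)\to0$.
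\end{lem}

\begin{proof}
All lengths refer to the rescaled metric, so $C_0$ is replaced by $C_0\ell_k^2$. Put $R_k=r_k/\ell_k\to\infty$, $d=d_{L_k}(p_k,\cdot)$ and $\rho=\dist_M(F_k(p_k),F_k(\cdot))$. Note that $\|H\|\to0$.

We first find a proper piece of $L_k$. Lemma \ref{mono} at $p_k$ gives
\[
\int_{\{1\leq d<R_k\}}\frac{d^2-\rho^2}{d^4}\leq C .
\]
The annuli $\{s/2<d<2s\}$, where $s\in[R_k^{1/4},R_k^{1/2}]$ is a power of $4$, are disjoint, and their number tends to infinity. So we can choose $s=s_k$ for which the integral over the annulus tends to zero. Suppose that $d(q)=s_k$ and $\rho(q)\leq(1-\beta)s_k$ with $\beta>0$. Then $d-\rho\geq\beta s_k/2$ on $B_{\beta s_k/4}(q)$, and by \eqref{two} that integral is at least $c\beta^3$. Hence $\rho\geq(1-o(1))s_k$ on the boundary of $U_k:=B_{s_k}(p_k)$. We may now apply Lemma \ref{mono} on $U_k$, with $\rho$ in place of $d$ and outer radius $(1-o(1))s_k$. By \eqref{two}, for every fixed $R$,
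\begin{equation}\label{ext}
\limsup_k|U_k\cap\{\rho<R\}|\leq(2-\delta/2)\pi R^2 .
\end{equation}

Given $R$, choose $R'$ with $2R'^2>(2-\delta/2)(R+R')^2$. We claim that $U_k\cap\{\rho<R\}\subset B_{2R'}(p_k)$ for large $k$. If a point $q$ violates this, then $B_{R'}(q)$ and $B_{R'}(p_k)$ are disjoint. They lie in $\{\rho<R+R'\}$, so they miss $\p U_k$ and are contained in $U_k$. Each has area at least $(1-o(1))\pi R'^2$ by \eqref{theta}, which contradicts \eqref{ext}.

By the claim and Lemma \ref{poin}, there are a subsequence and a constant $\Psi_\infty\in\S^2$ such that
\[
\int_{U_k\cap\{\rho<R\}}|\Psi-\Psi_\infty|^2\to0\qquad\text{for every }R .
\]
Let $\omega$ be the K\"ahler form on $\R^4$ corresponding to $\Psi_\infty$. By \eqref{ext} and the Federer--Fleming compactness theorem, we may assume that the currents $(F_k)_\#U_k$ converge to a locally integral cycle $S$, and that the push-forwards of the area measures converge to a measure $\nu$. The mass measure of $S$ is at most $\nu$, and the last display gives $S(f\omega)=\int f\,d\nu$ for all $f\in C_c^\infty(\R^4)$. So $S$ is calibrated by $\omega$ and has mass measure $\nu$. It is nonzero by \eqref{two}. By \eqref{ext} and the theorems of King and Stoll, it is an algebraic cycle of degree less than two. Thus it is a complex line $\Pi$.

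Finally, a path as in the statement misses $\p U_k$ for large $k$, so $B_1(q_k)\subset U_k$. The lower bound in \eqref{two} then shows that every limit point of $F_k(q_k)$ lies in the support of $\nu$.
\end{proof}

\section{Hyper-Lagrangian mean curvature flow}

We use the standard facts that the MCF continues as long as $|A|$ is bounded, and that a bound on $|A|$ gives bounds on all its derivatives after a definite time. We also use the resulting pointed compactness of flows and the lower bound for the injectivity radius of $L$ (see \cite{CH10}).

\subsection{A short time estimate}
The smoothing of sets which are close to planes at all small scales was studied by Hershkovits \cite{Her15}. For immersions we argue directly.

\begin{prop}\label{short}
There are $\kappa,\e_1\in(0,1)$, depending on $M$ and $\delta$, with the following property. If $L$ is $(\delta,r)$-admissible and $\cT(L)\leq\e_1$, then its MCF exists on $[0,\kappa r^2]$ and satisfies $|A|^2\leq1/t$ there.
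\end{prop}

\begin{proof}
Otherwise there are $(\delta,r_k)$-admissible surfaces with $\cT(L_k)\to0$ for which the first time $t_k$ with $t_k\max|A|^2=1$ satisfies $t_k/r_k^2\to0$. Let the maximum be attained at $p_k$. Apply Lemma \ref{flat} to the initial surfaces with $\ell_k=\sqrt{t_k}$, and rescale the flows parabolically. On $(0,1]$ we have $|H|\leq\sqrt{2/t}$, so
\begin{equation}\label{move}
\dist\big(F_k(q,t),F_k(q,0)\big)\leq3\sqrt t .
\end{equation}
A subsequence of the flows, pointed at $p_k$, converges smoothly to a complete connected flow $F_\infty\colon L_\infty\times(0,1]\to\R^4$ with $|A|^2\leq1/t$ and $|A|(p_\infty,1)=1$.

Each point of $L_\infty$ is a limit of points $q_k$ joined to $p_k$ by paths of bounded length at time $1$. By \eqref{move}, the images of these paths at time $0$ stay in a bounded set. So Lemma \ref{flat} and \eqref{move} give $\dist(F_\infty(\cdot,t),\Pi)\leq3\sqrt t$. Let $y$ be an affine function with $|dy|=1$ which vanishes on $\Pi$. Then $y\circ F_\infty$ is a bounded solution of the heat equation. On $[t',1]$ the metrics are complete, uniformly equivalent and of bounded curvature, so the maximum principle gives $|y\circ F_\infty(\cdot,1)|\leq3\sqrt{t'}$ for every $t'\in(0,1)$. Hence $F_\infty(\cdot,1)$ takes values in $\Pi$, contradicting $|A|(p_\infty,1)=1$.
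\end{proof}

\subsection{$L^2$-estimates}
From here to the end of Proposition \ref{long}, the ambient metric is $\ell^{-2}\bar g$ for some $\ell\in(0,1]$. These metrics have uniformly bounded geometry, so no constant depends on $\ell$. We consider a flow whose initial surface satisfies
\begin{equation}\label{init}
\deg\Psi=0,\qquad|A|\leq1,\qquad\lambda_1\geq\lambda\quad\text{for some }\lambda\in(0,1/16].
\end{equation}
Put $\cD_0=\cD(L_0)$ and $P(t)=\max_{L_t}|\na\Psi|$. By the maximum principle for $|A|^2$ and Proposition \ref{known}, there is $\tau=\tau(M)\in(0,1]$ such that the flow exists on $[0,\tau]$, with $|A|\leq2$ there and $\int_0^\tau P\,dt\leq1/2$. Let $T\in(\tau,\infty]$ be maximal such that the flow exists on $[0,T)$ and
\begin{equation}\label{boot}
|A|\leq4\quad\text{on }[0,T),\qquad\int_0^TP\,dt\leq1 .
\end{equation}
Since $|\p_tg|\leq2|H||A|\leq CP$, the metrics $g(t)$, $t<T$, are uniformly equivalent to $g(0)$.

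\begin{lem}[Decay of the twistor energy]\label{decay}
For $0<t<T$ we have $\cT(L_t)\leq C\cD_0t^{-1}e^{-c\lambda t}$. Moreover,
\[
\int_{\tau/2}^T\|\na\Psi\|\,dt\leq C\sqrt{\cD_0/\lambda},\qquad\int_{\tau/2}^T\|\Delta\Psi\|\,dt\leq C\sqrt{\cD_0}\,|\log\lambda| .
\]
\end{lem}

\begin{proof}
The equivalence of the metrics gives $\lambda_1(L_t)\geq c\lambda$. So $\cD(L_t)\leq\cD_0e^{-c\lambda t}$ by Lemma \ref{defect}. As in \cite{KT20}, Proposition \ref{known} and the identity $\langle\Delta\Psi,\Psi\rangle=-|\na\Psi|^2$ give
\[
\frac{d\cT}{dt}\leq-2\|\Delta\Psi\|^2+\int_L\big(2|\na\Psi|^2+2|H||A|\big)|\na\Psi|^2\leq-2\|\Delta\Psi\|^2+C_2P\cT .
\]
Thus $\cE(t)=\cT(L_t)\exp(-C_2\int_0^tP)$ satisfies $c\cT\leq\cE\leq\cT$ and $\cE'\leq-c\|\Delta\Psi\|^2$. In particular $\cE$ is nonincreasing, and
\[
\frac t2\,\cE(t)\leq\int_{t/2}^t\cT(L_s)\,ds\leq\cD(L_{t/2}).
\]
This proves the first estimate, and the second follows by integration. For the third, the Cauchy--Schwarz inequality gives
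\[
\int_t^{\min\{2t,T\}}\|\Delta\Psi\|\,ds\leq C\sqrt{t\cE(t)}\leq C\sqrt{\cD_0}\,e^{-c\lambda t}.
\]
It remains to sum over the times $t=2^{j-1}\tau<T$ with $j\geq0$.
\end{proof}

\subsection{$C^0$-estimates}
For a function $f$ on a surface, put
\[
N(f)=\sup_p\|\na f\|_{L^2(B_1(p))}.
\]
Pointwise bounds along the flow depend only on this local norm.

\begin{lem}\label{point}
For $t\in[\tau,T)$ and $k\geq0$,
\[
P(t)+\max_{L_t}|\na^kH|\leq C(k)\int_{t-\tau/2}^tN(\Psi_s)\,ds .
\]
\end{lem}

\begin{proof}
On $[\tau/2,T)$ all derivatives of $A$ are uniformly bounded, and the injectivity radius is bounded below. By Proposition \ref{known}, $(\p_t-\Delta)|\na\Psi|^2\leq C|\na\Psi|^2$. The local mean value inequality for nonnegative subsolutions, with exponent $1/2$, bounds $|\na\Psi|$ on $L\times[t-\tau/4,t]$ by the right hand side. The same bound then holds for $|H|$. Finally, $H$ solves the linear system $\na_t^\perp H=\Delta^\perp H+(A*A+\bRm)*H$, so interior Schauder estimates bound its derivatives at time $t$.
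\end{proof}

The next lemma improves on the trivial bound $N(f)\leq\|\na f\|$.

\begin{lem}[Logarithmic gain]\label{gain}
Suppose that $|A|\leq4$ and that $|B_s(p)|\leq\Theta s^2$ for all $p$ and $s>0$. Then for every smooth $f$ and every $R\geq2$,
\[
N(f)\leq C(\Theta)\Big(\frac{\|\na f\|}{\sqrt{\log R}}+R\|\Delta f\|\Big).
\]
\end{lem}

\begin{proof}
Let $Q$ be the quantity in parentheses, and let $m=\sup_p\osc_{B_1(p)}f$. The interior $W^{2,2}$-estimate and the embedding $W^{2,2}\subset C^0$ give $m\leq C(N(f)+\|\Delta f\|)\leq C(N(f)+Q)$.

Fix $p$. Let $u$ be the truncation of $f-f(p)$ to $[-m,m]$, and let $\chi$ be the truncation of $1-\log d_L(p,\cdot)/\log R$ to $[0,1]$. The area growth gives $\|\na\chi\|^2\leq C/\log R$ and $\|\chi\|\leq CR$. We have $\langle\na u,\na f\rangle\geq0$ on $L$ and $\na u=\na f$ on $B_1(p)$. Hence
\[
\int_{B_1(p)}|\na f|^2\leq\int_L\chi\langle\na u,\na f\rangle=-\int_Lu\big(\langle\na\chi,\na f\rangle+\chi\Delta f\big)\leq CmQ .
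\]
Thus $N(f)^2\leq C(N(f)+Q)Q$, and so $N(f)\leq CQ$.
\end{proof}

\subsection{Convergence of the flow}

\begin{prop}\label{long}
Assume \eqref{init} and one of the following conditions, with a sufficiently small $\e_2>0$:
\begin{enumerate}
\item[(a)] $\cD_0\leq\e_2\lambda$, where $\e_2=\e_2(M)$;
\item[(b)] $|B_s(p)|\leq\Theta s^2$ on $L_0$ for all $p$ and $s>0$, and $\cD_0\leq\e_2\lambda|\log\lambda|$, where $\e_2=\e_2(M,\Theta)$.
\end{enumerate}
Then the conclusion of Theorem \ref{main} holds.
\end{prop}

\begin{proof}
In case (a), Lemma \ref{decay} gives $\int_{\tau/2}^TN(\Psi)\,dt\leq C\sqrt{\e_2}$. In case (b), the area growth persists on $[0,T)$ with constant $C\Theta$, because the metrics are equivalent. Lemma \ref{gain} with $R=\lambda^{-1/4}$ and Lemma \ref{decay} then give the same bound:
\[
\int_{\tau/2}^TN(\Psi)\,dt\leq C\sqrt{\cD_0}\Big(\frac1{\sqrt{\lambda|\log\lambda|}}+\lambda^{-1/4}|\log\lambda|\Big)\leq C\sqrt{\frac{\cD_0}{\lambda|\log\lambda|}}\leq C\sqrt{\e_2}.
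\]
By Lemma \ref{point},
\[
\int_\tau^T\big(P+\max|H|+\max|\na^2H|\big)\,dt\leq C\sqrt{\e_2}.
\]
Since $\na_tA=\na^2H+(A*A+\bRm)*H$, we have $\p_t|A|\leq C(|\na^2H|+|H|)$. For small $\e_2$ it follows that $|A|\leq3$ on $[0,T)$ and $\int_0^TP\,dt\leq3/4$. This improves \eqref{boot}, so $T=\infty$.

By Lemmas \ref{decay} and \ref{point}, $P$ and all $|\na^kH|$ decay exponentially, while all $|\na^kA|$ remain bounded. Integrating $\p_tg=-2\langle H,A\rangle$ and $\p_tF=H$, we see that $g(t)$ and $F_t$ converge exponentially in every $C^k$. The limit is an immersion because the metrics are equivalent, and its phase is constant because $P\to0$.
\end{proof}

We can now prove the main theorem, together with a variant in which no logarithm appears.

\begin{thm}[Theorem \ref{main}]\label{main2}
There are $\e,r_0>0$, depending only on $M$, $V$ and $\delta$, with the following property. Suppose that $\Vol(L)\leq V$, that \eqref{ratio} holds for some $r\leq r_0$, and that either \eqref{small} holds or
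\begin{equation}\label{small2}
\cT(L)\leq\e,\qquad\cD(L)\leq\e r^4 .
\end{equation}
Then the MCF of $L$ is smooth for all time, and it converges exponentially in every $C^k$ to a complex Lagrangian immersion.
\end{thm}

\begin{proof}
\textbf{Step 1. (Reduction to \eqref{small2})}: Take $r_0=r_1$. For small $\e$, either hypothesis implies that $L$ is $(\delta,r)$-admissible, that $\cT(L)\leq\e\leq\e_1$, and that $\deg\Psi=0$. If \eqref{small} holds, then Lemma \ref{defect} and Proposition \ref{eigen} give $\cD(L)\leq C\e r^4$. So it suffices to treat \eqref{small2}.

\textbf{Step 2. (Smoothing)}: By Proposition \ref{short} the flow exists on $[0,\kappa r^2]$. Put $\ell=r\sqrt{\kappa/2}$. Since $\int\cT\,dt\leq\cD(L)$, there is $t_0\in[\ell^2,2\ell^2]$ at which
\[
|A|\leq1/\ell,\qquad\|H\|^2=\cT(L_{t_0})\leq2\e/\kappa .
\]
By the Gauss equation and Bishop's theorem, $L_{t_0}$ is $(1/2,c\ell)$-admissible if $c$ and $\e$ are small. Proposition \ref{eigen} and \eqref{growth} then give
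\[
\lambda_1(L_{t_0})\geq\frac c{|\log r|},\qquad|B_s(p)|\leq\Theta s^2\quad\text{on }L_{t_0}\text{ for all }s>0,
\]
where $\Theta=\Theta(M,V)$.

\textbf{Step 3. (Long time existence and convergence)}: In the metric $\ell^{-2}\bar g$, the surface $L_{t_0}$ satisfies \eqref{init} with $\lambda=c_1r^2/|\log r|$, for a small $c_1=c_1(M,V,\delta)$. The constant $\Theta$ is unchanged. Since $\lambda\leq r$, we have $\lambda|\log\lambda|\geq c_1r^2$. In this metric
\[
\cD(L_{t_0})\leq\e r^4/\ell^2=2\e r^2/\kappa .
\]
So Proposition \ref{long}(b) applies once $\e\leq c_1\kappa\e_2/2$.
\end{proof}

\begin{rk}\label{novol}
Suppose that $|A|\leq\Lambda$ with $\Lambda\geq1$, and that $\cT(L)\leq\e\min\{1,\lambda_1/\Lambda^2\}^2$ for a small $\e=\e(M)$. Then the flow converges, with no assumption on the area. This follows from Lemma \ref{defect} and Proposition \ref{long}(a), with $\ell=1/\Lambda$ and $\lambda=\min\{1/16,\lambda_1/\Lambda^2\}$.
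\end{rk}

\begin{proof}[Proof of Corollary \ref{class}]
Suppose that $L_k$ is a counterexample for $\e=1/k$. Then $\cT(L_k)\to0$, and $\cD(L_k)=\Vol(L_k)-\Vol(\Gamma)\to0$ by Lemma \ref{defect}. A subsequence converges as currents to a cycle $S$ which is homologous to $\Gamma$ and calibrated by $\omega_3$. The total masses converge, so the area measures converge to the mass measure of $S$. By King's theorem and the hypothesis, $S$ is a smooth curve of multiplicity one. Fix a small $r$ such that $S$ has area at most $\frac54\pi r^2$ in every closed $r$-ball of $M$. As $M$ is compact, for large $k$ the surface $L_k$ has area at most $\frac32\pi r^2$ in every $r$-ball of $M$. This implies \eqref{ratio} with $\delta=1/2$. Since \eqref{small2} also holds for large $k$, Theorem \ref{main2} gives a contradiction.
\end{proof}

\section{Sharpness of the assumptions}

Let $(z,w)$ be the coordinates on $E\times E$ or on its cover $E\times\C$. We take $J_3$ to be the product complex structure, and $\omega_1+i\omega_2=dz\wedge dw$. Both constructions depend on a small parameter $a>0$, and all constants are independent of $a$.

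\subsection{The rate}
\begin{proof}[Proof of Theorem \ref{sharp}(1)]
The Weierstrass function $\zeta$ of the square lattice satisfies $\zeta(z+1)=\zeta(z)+\pi$ and $\zeta(z+i)=\zeta(z)-i\pi$. So $Z=\zeta(z)-\pi\bar z$ is a function on $E\setminus\{0\}$, and $Z_{\bar z}=-\pi$. Near $0$ we have $Z=1/z+b$, where $b$ is smooth and $b(0)=0$. Write $|z|$ for the distance from $0$ in $E$. Choose a logarithmic cutoff $\chi$ with $\chi=0$ for $|z|\leq a^{1/4}$, $\chi=1$ for $|z|\geq a^{1/8}$, and $|D^j\chi|\leq C|z|^{-j}/|\log a|$ for $j=1,2$. Put
\[
u=a\,(1/z+\chi b)\quad\text{for }|z|\leq a^{1/8},\qquad u=aZ\quad\text{elsewhere},
\]
and let
\[
L=\{(z,u(z)):|z|\geq\sqrt a\}\cup\{(u(w),w):|w|\geq\sqrt a\}.
\]
The two graphs meet only along the circle $|z|=|w|=\sqrt a$, and near it $L$ is the curve $zw=a$. So $L$ is a smooth embedded surface of genus two in the class $[E\times0]+[0\times E]$. From $|D^ju|\leq Ca|z|^{-1-j}$ for $j\leq2$, we get $\Vol(L)\leq2+Ca$ and $|A|\leq C_3a^{-1/2}$.

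By symmetry it suffices to estimate the energy of the first graph. There
\[
\Psi_1+i\Psi_2=-2i\,u_{\bar z}/\sqrt{\det g},\qquad\Psi_3>0 .
\]
The function $u_{\bar z}$ equals $0$ for $|z|\leq a^{1/4}$, equals $-\pi a$ for $|z|\geq a^{1/8}$, and equals $a(\chi_{\bar z}b-\pi\chi)$ in between. In particular $|u_{\bar z}|\leq Ca$. So $\Psi$ is constant for $|z|\leq a^{1/4}$, and for $|z|\geq a^{1/4}$ we have
\[
|\na\Psi|\leq C\big(|Du_{\bar z}|+|u_{\bar z}||Du||D^2u|\big)\leq\frac{Ca}{|z||\log a|}+\frac{Ca^3}{|z|^5}.
\]
Hence $\cT(L)\leq Ca^2/|\log a|+Ca^4$. The choice $a=(C_3/\Lambda)^2$ gives the stated bounds.

Suppose that $|A|$ stays bounded along the flow. Then the flow exists for all time, and by Lemma \ref{defect} there are $t_k\to\infty$ with $\cT(L_{t_k})\to0$. The areas and all derivatives of $A$ are bounded. So, after reparametrization, a subsequence converges smoothly to an immersion of the same surface, in the same homology class, with constant phase. As $v=(0,0,2)$, the limit is $J_3$-holomorphic. Its projection to the first factor is then a holomorphic map of degree one from a curve of genus two onto $E$, which is impossible.
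\end{proof}

\subsection{The area ratio}
\begin{proof}[Proof of Theorem \ref{sharp}(2)]
\textbf{Step 1. (Construction)}: Let $\varphi\colon L\to E$ be a holomorphic double cover branched at two points, so that $L$ has genus two. Around each ramification point take a coordinate $y$ with $\varphi=\text{const}+y^2$. Choose a closed real 1-form $\alpha$ with integer periods and
\begin{equation}\label{notpull}
[\alpha]\notin\varphi^*H^1(E;\R).
\end{equation}
After adding an exact form, we may assume that $\alpha=\re(y\,d\varphi)=d\re(2y^3/3)$ on small coordinate discs around the ramification points. Then $\alpha=\re(u\,d\varphi)$ for a smooth function $u\colon L\to\C$ which equals $y$ on these discs. Define the immersion
\[
F=(\varphi,au)\colon L\to E\times\C .
\]
The covering $E\times\C\to E\times E$ is a local isometry, so it suffices to prove the statement for $F$.

\textbf{Step 2. (Initial bounds)}: On the discs $F$ is holomorphic. Outside smaller concentric discs it is locally a graph over $E$ with $C^2$-norm $O(a)$. Hence
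\[
\Vol(L)=2+O(a^2),\qquad\Psi=(0,0,1)+O(a),\qquad\cT(L)=O(a^2).
\]
Fix a smooth conformal metric $g_*$ on the Riemann surface $L$. The induced metrics are uniformly quasiconformal to $g_*$, and $d\mu\leq Cd\mu_*$. The Dirichlet integral is conformally invariant, so the Poincar\'e inequality of $g_*$ gives $\lambda_1\geq c$.

Since $g\geq|d\varphi|^2$, a ball of radius $s\leq c$ either lies in one of the discs or misses the smaller ones. In the second case the curvature on the ball is uniformly bounded, and its area is at most $\frac32\pi s^2$ if $c$ is small. In the first case the ball embeds into the intersection of the conic $\{(y^2,ay)\}\subset\C^2$ with a Euclidean ball of radius $s$. This conic has degree two and is not a cone, so the monotonicity formula for minimal surfaces shows that the area is less than $2\pi s^2$.

\textbf{Step 3. (A conserved class)}: Let $\xi=\re(w\,dz)$, so that $d\xi=-\omega_1$. The form $F^*\xi=a\alpha$ is closed, and thus $F$ is Lagrangian for $\omega_1$. Its Lagrangian angle $\vartheta$ is single valued, because $\Psi$ is nearly constant. The flow $F_t$ remains Lagrangian \cite{Smo96}, and $\vartheta$ remains single valued by continuity. Since $F_t^*(i_H\omega_1)=\pm d\vartheta$, Cartan's formula shows that $\p_tF_t^*\xi$ is exact. Therefore
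\begin{equation}\label{period}
[F_t^*\xi]=a[\alpha]\in H^1(L;\R)
\end{equation}
as long as the flow is smooth.

\textbf{Step 4. (Finite time singularity)}: Suppose that the flow is smooth for all time. Then there are $t_k\to\infty$ at which $\|H\|\to0$. The function $w$ solves the heat equation along the flow, so it stays bounded. At the times $t_k$ we thus have
\[
\|\na w\|^2=-\int_L\langle w,\Delta w\rangle\leq C\|H\|\to0 .
\]
Apply Lemma \ref{osc} to the real and imaginary parts of $w$. They are 1-Lipschitz, so we may take $m=f$ and $\beta=\sigma$. We obtain $\limsup_k\osc w\leq C\sigma$ for every small $\sigma$. Along a subsequence, therefore, $w\circ F_{t_k}$ converges uniformly to a constant $w_\infty$.

By \eqref{period}, the class
\[
\Xi=a[\alpha]-[\re(w_\infty\,d\varphi)]
\]
is represented by each of the forms $F_{t_k}^*\re((w-w_\infty)dz)$. The supremum norms of these forms with respect to $g(t_k)$ tend to zero. By \eqref{growth} and the area bound, the diameters of $(L,g(t_k))$ are bounded. So for each $k$ the group $H_1(L;\Z)$ is generated by loops of $g(t_k)$-length at most $C$, and the periods of $\Xi$ on these loops tend to zero uniformly.

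The periods of $dz$ on the same loops are Gaussian integers of modulus at most $C$, and $\alpha$ has integer periods. So the periods of $\Xi$ on them lie in a fixed finite union of translates of $a\Z$. They must then vanish for large $k$. Hence $\Xi=0$, which contradicts \eqref{notpull}.
\end{proof}

\end{document}
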